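\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{multicol}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\parskip=\medskipamount

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cusp}{Cusp}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\aO}{\mathcal{O}}
\newcommand{\aJ}{\mathcal{J}}
\newcommand{\aX}{\mathcal{X}}
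\newcommand{\fI}{\mathfrak{I}}
\newcommand{\bk}{\bar{k}}
\newcommand{\ott}{\otimes}
\newcommand{\inp}[1]{\langle #1\rangle}

\begin{document}

\title{The finitely generated Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ringel--Hall algebra of a finite dimensional algebra over a finite field is finitely generated if and only if the algebra has finite representation type, by using vector bundles on the projective line to count the quotients of modules in homogeneous tubes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{introsec}

The Hall algebra $H(A)$ introduced by Ringel \cite{RingelHall} records how the modules over a finite dimensional algebra $A$ over a finite field are assembled from one another. For a Dynkin quiver it is generated by the simple modules and, after a twist, it is half of a quantum group \cite{RingelQG}. For other hereditary algebras the simple modules still generate half of a quantum group \cite{Green}, but this is a proper subalgebra. Sevenhant and Van den Bergh showed that the missing generators are the cuspidal functions \cite{SV}. These have been counted for tame hereditary algebras \cite{ZZG,HX} and for all quivers \cite{BS}, and in the tame case they have been described by Hennecart \cite{Hennecart} and by Deng and Li \cite{DL}. One consequence of this theory is that the Hall algebra of a hereditary algebra of infinite representation type is never finitely generated.

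The theory depends on Green's formula, which is not available beyond the hereditary case. Two facts are known for every $A$. Berenstein and Greenstein proved that the cuspidal functions still form a minimal space of generators \cite{BG}. Guo and Peng proved that ordered monomials in the indecomposable modules form a basis \cite{GP}, so $H(A)$ is finitely generated when $A$ has finite representation type. This leaves the question of whether an algebra of infinite type can have a finitely generated Hall algebra. To our knowledge it has not been answered, even if the generators are required to be the simple modules. The basis of Guo and Peng does not decide it, since half of a quantum affine algebra is finitely generated and has infinitely many root vectors.

We answer the question in \S\ref{mainsec}. Thm.~\ref{mainthm} states that, for every finite dimensional algebra $A$ over a finite field,
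$$H(A) \textnormal{ is finitely generated} \quad\Longleftrightarrow\quad A \textnormal{ has finite representation type}.$$
The same algebras are characterized by $H(A)$ being finitely presented, by $H(A)$ being Noetherian and by the space of cuspidal functions being finite dimensional. So every algebra of infinite type has cuspidal functions of arbitrarily large degree, which is an analogue of the first Brauer--Thrall theorem.

A wild algebra has too many modules for its Hall algebra to be finitely generated, so the difficulty lies with the tame algebras. For these the argument has two parts. First, if $H(A)$ is generated in degrees at most $c$, then a set of modules $X$ of the same positive dimension can be no larger than the set of pairs $(X/S,S)$ with $0<\dim S\leq c$ which it produces. Second, the homogeneous tubes found by Crawley-Boevey \cite{CB88,CB91} contain exponentially large sets of modules which produce only polynomially many pairs. This is a consequence of Thm.~\ref{finthm}, whose proof shows that each quotient $X/S$ is determined, up to a bounded ambiguity, by a vector bundle of bounded rank on $\PP^1$.

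For example, let $A$ be the path algebra of the Kronecker quiver over $k=\mathbb{F}_q$. There are roughly $q^m/m$ monic irreducible polynomials $p$ of degree $m$ and each one gives a module
$$W_p := \big(\, k[t]/(p) \rightrightarrows k[t]/(p) \,\big),$$
in which the arrows act by $1$ and $t$. The quotient of $W_p$ by any simple submodule is the indecomposable module with dimension vector $(m,m-1)$, so it has forgotten $p$. More generally, if a proper submodule $S\subset W_p$ has $r\geq 1$ indecomposable summands then $W_p/S$ is a sum of $r$ indecomposable preinjective modules. Their sizes are the splitting type of a bundle of rank $r$ on $\PP^1$. For a general tame algebra there is no list of modules with which to make this computation, and we will use almost split sequences in its place.

The proof uses Drozd's dichotomy, so it does not apply to arbitrary finite rings. It also gives no formula for the number of cuspidal functions. It does show that finitely generated subalgebras are far from exhausting $H(A)$ in infinite type: by Thm.~\ref{growththm} their codimension is exponentially large in infinitely many degrees.

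\section{Recollections and definitions}\label{recsec}

Here we fix notation for Hall algebras and state the results about representation type which are used later. Lem.~\ref{countlem} is the only link between the Hall algebra and the module theory in \S\ref{tubesec}.

Throughout, $k$ is a finite field with $q$ elements and $A$ is a finite dimensional $k$-algebra. Modules over a finite dimensional algebra are left modules, and they are finite dimensional unless the context says otherwise. Two such modules are {\em disjoint} when they have no non-zero direct summand in common. For almost split sequences and the Auslander--Reiten translate $\tau$, see \cite{ARS}.

\subsection{Hall algebras}\label{hallsec}

The {\em Hall algebra} $H=H(A)$ is the $\QQ$-vector space with a basis $\{u_X\}$ indexed by isomorphism classes of $A$-modules and the product
$$u_Y u_S := \sum_X g^X_{Y,S}\, u_X,$$
where $g^X_{Y,S}$ is the number of submodules of $X$ which are isomorphic to $S$ and have quotient isomorphic to $Y$. It is graded by dimension, $H=\oplus_{n\geq 0} H_n$, and each $H_n$ is finite dimensional. Vector space duality gives $H(A^{op})\cong H(A)^{op}$.

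Set $H_+:=\oplus_{n>0}H_n$ and give $H$ the inner product $(u_X,u_Y):=\delta_{X,Y}/\lvert\Aut X\rvert$.

\begin{defn}\label{cuspdef}
The space $\Cusp(A)$ of {\em cuspidal functions} is the orthogonal complement of $H_+^2$ in $H_+$.
\end{defn}

These are the primitive elements for the coproduct which is adjoint to the product. Since the inner product is positive definite, $H_+=\Cusp(A)\oplus H_+^2$. So a homogeneous basis of $\Cusp(A)$ is a minimal set of generators for $H$, see \cite{BG}.

\subsection{A counting lemma}\label{countsec}

\begin{defn}\label{idealdef}
For $c\geq 1$, let $\fI_c\subset H$ be the left ideal generated by the $u_S$ with $0<\dim S\leq c$. If $\aX$ is a set of isomorphism classes of modules then $\partial_c\aX$ is the set of pairs of isomorphism classes $(X/S,S)$, where $X\in\aX$ and $S\subset X$ is a submodule with $0<\dim S\leq c$.
\end{defn}

Every finitely generated subalgebra of $H$ is contained in $\QQ\oplus\fI_c$ for some $c$.

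\begin{lemma}\label{countlem}
If the modules in $\aX$ all have dimension $n$ then
$$\dim (H/\fI_c)_n \geq \lvert\aX\rvert-\lvert\partial_c\aX\rvert.$$
\end{lemma}
\begin{proof}
Consider the coordinate projection from $H_n$ onto the span of $\{u_X : X\in\aX\}$. The ideal $\fI_c$ is spanned by the products $u_Yu_S$ with $0<\dim S\leq c$, and such a product projects to zero unless $(Y,S)\in\partial_c\aX$.
\end{proof}

\subsection{Change of field}\label{fieldsec}

Let $k'/k$ be an extension of degree $a$. Write $A':=A\ott_k k'$, and $X':=X\ott_k k'$ for an $A$-module $X$. An $A'$-module $W$ has a restriction $W|_A$ and a twist $W^\sigma$ for each $\sigma\in\Gal(k'/k)$. These satisfy
\begin{equation}\label{reseq}
X'|_A\cong X^{\oplus a} \quad\textnormal{and}\quad (W|_A)'\cong\bigoplus_\sigma W^\sigma.
\end{equation}
The first isomorphism and the Krull--Schmidt theorem give the following form of the Noether--Deuring theorem.

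\begin{lemma}\label{ndlem}
Let $X$ and $Y$ be $A$-modules.
\begin{enumerate}
\item If $X'\cong Y'$ then $X\cong Y$.
\item If $X$ is indecomposable and $X'$ is not disjoint from $Y'$ then $X$ is a direct summand of $Y$.
\end{enumerate}
\end{lemma}

The lemma also holds with the algebraic closure $\bk$ in place of $k'$, because every isomorphism and every summand is defined over a finite extension. By (2), if $A$ has infinite representation type then so does $A\ott_k\bk$.

\subsection{Tame and wild algebras}\label{tamesec}

The next theorem combines the dichotomy of Drozd \cite{Drozd,CB88} with the parameterization of modules over tame algebras due to Crawley-Boevey \cite[\S\S 4.5, 5.4]{CB91}. The existence of at least one family in case (T) depends on the second Brauer--Thrall theorem \cite{Bautista,Bongartz}.

\begin{thm}\label{drozdthm}
Let $\Lambda$ be a finite dimensional $\bk$-algebra of infinite representation type. Then one of the following holds.
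\begin{description}
\item[(W)] $\Lambda$ is wild. There is a $\Lambda$-$\bk\inp{x,y}$-bimodule $M$, free of finite rank over $\bk\inp{x,y}$, such that the functor $M\ott_{\bk\inp{x,y}}-$ takes non-isomorphic finite dimensional modules to non-isomorphic modules.
\item[(T)] $\Lambda$ is tame. There is a non-zero polynomial $f$ and a $\Lambda$-$\bk[t,f^{-1}]$-bimodule $M$, free of finite rank over $\bk[t,f^{-1}]$, such that the modules
$$M_\lambda[l]:=M/(t-\lambda)^lM \quad\textnormal{for}\quad f(\lambda)\neq 0,\ l\geq 1$$
are indecomposable and pairwise non-isomorphic, and there are almost split sequences
$$0\to M_\lambda[l]\to M_\lambda[l-1]\oplus M_\lambda[l+1]\to M_\lambda[l]\to 0,$$
in which $M_\lambda[0]:=0$.
\end{description}
\end{thm}

\section{Quotients of modules in homogeneous tubes}\label{tubesec}

This section proves Thm.~\ref{finthm}, which bounds the number of modules that can be obtained from a family of homogeneous tubes by factoring out a small submodule. The statement is in \S\ref{finsec}. In \S\ref{gensec} the almost split sequences are used to describe maps to the generic modules of the family. In \S\ref{framesec} the small submodule is lifted to a configuration called a frame, and Prop.~\ref{dichprop} shows that a frame is either split or reducible. Split frames are counted by vector bundles in \S\ref{splitsec}. Reducible frames are handled by induction in \S\ref{finproofsec}.

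In this section $B$ is any finite dimensional algebra over the finite field $k$. The results will be applied to $A'$ over $k'$.

\subsection{The finiteness theorem}\label{finsec}

Let $f\in k[t]$ be non-zero and set $R:=k[t,f^{-1}]$. Suppose that $(M_i)_{i\in I}$ is a finite collection of $B\ott_kR$-modules, each free of finite rank over $R$. A {\em point} is a pair $x=(i,\lambda)$ with $i\in I$, $\lambda\in\bk$ and $f(\lambda)\neq 0$. It determines $B\ott_k\bk$-modules
$$M_x[l]:=M_i\ott_R\bk[t]/(t-\lambda)^l \quad\textnormal{and}\quad M_x:=M_x[1].$$

\begin{defn}\label{tubedef}
The collection $(M_i)_{i\in I}$ is a {\em tubular family} when it satisfies the two conditions below.
\begin{description}
\item[(T1)] The modules $M_x[l]$ with $l\geq 1$ are indecomposable and the modules $M_x$ are pairwise non-isomorphic.
\item[(T2)] For each point $x$ and each $l\geq 1$ there is an almost split sequence
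$$0\to M_x[l]\to M_x[l-1]\oplus M_x[l+1]\to M_x[l]\to 0.$$
\end{description}
\end{defn}

The middle term in (T2) is indecomposable only when $l=1$. So $M_x[l]\cong M_y$ only when $l=1$ and $x=y$.

A module over the product ring $R^I$ is a sum $V=\oplus_{i\in I}V_i$ of $R$-modules. A tubular family determines an exact functor from $R^I$-modules to $B$-modules,
\begin{equation}\label{functoreq}
FV:=\bigoplus_{i\in I} M_i\ott_R V_i.
\end{equation}
If $V$ is simple then $FV$ is indecomposable. Indeed, $FV\ott_k\bk$ is the sum of the $M_x$ over one Galois orbit of points, and the set of points which occur in a summand defined over $k$ is Galois stable.

\begin{defn}\label{largedef}
An $R^I$-module is {\em $b$-large} when it is finite dimensional and semisimple and each of its simple summands has dimension greater than $b$.
\end{defn}

When $V$ is $b$-large, each indecomposable summand of $FV$ has dimension greater than $b$.

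\begin{thm}[Finiteness]\label{finthm}
Fix a tubular family and an integer $c$. Then there are integers $b$ and $r$ such that the number of isomorphism classes of quotients $FV/S$ for which
\begin{enumerate}
\item $V$ is $b$-large and $\dim V\leq n$,
\item $S\subset FV$ is a $B$-submodule with $\dim S\leq c$,
\item $FV/S$ is disjoint from $FV$
\end{enumerate}
is $O(n^r)$ as $n\to\infty$.
\end{thm}

To {\em shrink} a tubular family is to replace $f$ by a non-zero multiple $fh$ and to invert $h$ in all of the $R$-modules under discussion. The result is a tubular family. If $b\geq\deg h$ then shrinking changes neither the $b$-large modules $V$ nor the modules $FV$. So we are free to shrink finitely many times while proving the theorem.

\subsection{Generic modules}\label{gensec}

Let $K:=k(t)$ and $B_K:=B\ott_kK$. Each $G_i:=M_i\ott_RK$ is a $B_K$-module of finite dimension over $K$. Write $\epsilon_i:M_i\to G_i$ for the inclusion and $G_i^*$ for the $K$-linear dual. If $Z$ is a $B$-module of any dimension then there is a $K$-vector space
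\begin{equation}\label{teq}
T_i(Z):=G_i^*\ott_BZ \quad\textnormal{with}\quad \Hom_K(T_i(Z),K)=\Hom_B(Z,G_i).
\end{equation}
The value of $\phi:Z\to G_i$ on $\xi\in T_i(Z)$ is denoted by $\inp{\phi,\xi}$. The space $T_i(M_j)$ is a finitely generated module over the principal ideal domain $K\ott_kR=K[z,f(z)^{-1}]$, where $z$ stands for the action of $t$ on $M_j$.

For any $B\ott_kR$-module $E$ which is free over $R$, there is an exact sequence of $B\ott_kR$-modules
\begin{equation}\label{thetaeq}
\theta_E:\quad 0\to E\ott_kR\xrightarrow{\ \delta\ }E\ott_kR\xrightarrow{\ \mu\ }E\to 0.
\end{equation}
Here $R$ acts on $E\ott_kR$ through the second factor, $\delta(m\ott p):=tm\ott p-m\ott tp$ and $\mu(m\ott p):=pm$. Taking $E=M_i$ and extending scalars from $R$ to $K$ gives a class
$$\theta_i\in\Ext^1_{B_K}(G_i,M_i\ott_kK).$$

\begin{lemma}\label{genlem}
For each $i\in I$ there is a $K$-linear injection
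$$\Ext^1_{B_K}(G_i,Z\ott_kK)\hookrightarrow T_i(Z)$$
which is natural in $Z$. If $\vartheta_i\in T_i(M_i)$ is the image of $\theta_i$ then
\begin{enumerate}
\item $T_i(M_j)$ is torsion-free for $j\neq i$ and the torsion submodule of $T_i(M_i)$ is $K\vartheta_i$,
\item $\inp{\epsilon_i,\vartheta_i}\neq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are three parts. In each one a property of the modules $M_x$ is transferred to $G_i$. The reason this is possible is that finitely many matrices over $K$ can be specialized at $t=\lambda$, without changing their ranks, for all but finitely many $\lambda\in\bk$.

{\it Part 1.} Let $P_1\to P_0\to G_i\to 0$ be a minimal projective presentation over $B_K$. The cokernel of
$$\Hom_{B_K}(P_0,Z\ott_kK)\to\Hom_{B_K}(P_1,Z\ott_kK)$$
contains $\Ext^1_{B_K}(G_i,Z\ott_kK)$, and by the definition of $\tau$ it is $(\tau G_i)^*\ott_BZ$. So the injection exists provided that $\tau G_i\cong G_i$ as $B_K$-modules.

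Since $k$ is perfect, the radical of $B$ commutes with extensions of $k$. For almost all points $x=(i,\lambda)$ it follows that the presentation specializes to a minimal presentation of $M_x$, the module $\tau G_i$ specializes to $\tau M_x$ and the space $\Hom_{B_K}(G_i,\tau G_i)$ specializes to $\Hom(M_x,\tau M_x)$. The last space contains an isomorphism by (T2). So the determinant is a non-zero polynomial on $\Hom_{B_K}(G_i,\tau G_i)$. As $K$ is infinite, $\tau G_i\cong G_i$.

{\it Part 2.} We show that the torsion submodule of $\oplus_jT_i(M_j)$ has dimension one over $K$. Fix a point $y=(i,\lambda)$. The specialization of $T_i(M_j)$ at $y$ is the $\bk[z,f(z)^{-1}]$-module $T:=M_y^*\ott_BM_j$. If $x=(j,\lambda')$ then the dual of $T/(z-\lambda')^lT$ is $\Hom(M_x[l],M_y)$. Denote its dimension by $h_l$. By the structure theorem for modules over a principal ideal domain, the integer
$$2h_l-h_{l-1}-h_{l+1}$$
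is the number of summands $\bk[z]/(z-\lambda')^l$ in $T$. Applying $\Hom(-,M_y)$ to the almost split sequence (T2) shows that the same integer is $1$ when $M_x[l]\cong M_y$ and $0$ otherwise. So the torsion submodule of $\oplus_jM_y^*\ott_BM_j$ has dimension one.

Now put a presentation matrix of $T_i(M_j)$ into Smith normal form, choosing the non-zero entries to be monic polynomials in $K[z]$ which are prime to $f(z)$. For almost all $\lambda$ this specializes to a Smith normal form for $T$ whose entries have the same degrees and remain prime to $f(z)$. So the two torsion submodules have the same dimension.

{\it Part 3.} The pushout $\mu_*\theta_i$ is the sequence
$$0\to G_i\to (M_i\ott_kK)/\delta^2(M_i\ott_kK)\to G_i\to 0.$$
It does not split, because a splitting would specialize to a decomposition of $M_x[2]$. Therefore $\vartheta_i\neq 0$. On the other hand $\delta_*\theta_i=0$, so $(z-t)\vartheta_i=0$. Together with Part 2, this proves (1).

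If $\inp{\epsilon_i,\vartheta_i}=0$ then by (1) the functional $\epsilon_i$ vanishes on the kernel of $z-t$. So it has the form $\psi\circ(z-t)$ for some functional $\psi$ on $T_i(M_i)$. Regarding functionals as $B_K$-linear maps $M_i\ott_kK\to G_i$, this equation reads $\mu=\psi\delta$. It gives $\mu_*\theta_i=\psi_*\delta_*\theta_i=0$, which is a contradiction.
\end{proof}

The next lemma says that, apart from multiples of $\epsilon_i$, maps from the family to $G_i$ pass through a constant family.

\begin{lemma}\label{factorlem}
For each $i\in I$ there is a finite dimensional $B$-module $Q$ and there are $B\ott_kR$-linear maps $\beta_j:M_j\to Q\ott_kR$, for $j\in I$, with the following property. Each $B$-linear map $\phi:M_j\to G_i$ can be written as
$$\phi=\gamma\beta_j \ \textnormal{ if } j\neq i \qquad\textnormal{and}\qquad \phi=\frac{\inp{\phi,\vartheta_i}}{\inp{\epsilon_i,\vartheta_i}}\,\epsilon_i+\gamma\beta_i \ \textnormal{ if } j=i,$$
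for some $B$-linear map $\gamma:Q\ott_kR\to G_i$.
\end{lemma}
\begin{proof}
The quotient of $T_i(M_j)$ by its torsion is free, so there is a surjection $\pi:T_i(M_j)\to(K\ott_kR)^h$ whose kernel is the torsion submodule. By adjunction, $\pi$ is the same thing as a $B\ott_kR$-linear map $\beta_j:M_j\to G_i^h\ott_kR$. Since $M_j$ is finitely generated over $R$, the image lies in $Q_j\ott_kR$ for some $B$-submodule $Q_j\subset G_i^h$ of finite dimension over $k$. Set $Q:=\oplus_jQ_j$.

When $j=i$, subtract the indicated multiple of $\epsilon_i$ from $\phi$. In both cases Lem.~\ref{genlem} now shows that $\phi$ vanishes on the torsion submodule. So $\phi=(\psi_1,\ldots,\psi_h)\circ\pi$ for some $K$-linear functionals $\psi_l$ on $K\ott_kR$. This means that $\phi=\gamma\beta_j$, where
$$\gamma\big((g_1,\ldots,g_h)\ott p\big):=\sum_l\psi_l(1\ott p)\,g_l$$
on $Q_j\ott_kR$ and $\gamma$ is zero on the other summands.
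\end{proof}

Any collection of $B\ott_kR$-linear maps $\beta_j:M_j\to Q\ott_kR$ induces maps
$$\beta_V:FV\to Q\ott_kV$$
which are $B$-linear and natural in the $R^I$-module $V$.

\subsection{Frames}\label{framesec}

\begin{defn}\label{framedef}
A {\em frame} $(L,S)$ consists of an $R^I$-module $L$, in which each $L_i$ is free of finite rank $r_i$ over $R$, and a finite dimensional $B$-submodule $S\subset FL$. Its {\em rank} is $\sum_ir_i$. Each map of $R^I$-modules $v:L\to V$ determines a $B$-module
$$Y(v):=FV/Fv(S).$$
\end{defn}

When the family is shrunk, $L$ is localized and $S$ is left as it is. This does not affect the maps $v$ or the modules $Y(v)$ when $V$ is $b$-large and $b$ is large enough.

\begin{defn}\label{splitdef}
Let $(L,S)$ be a frame. Set $E:=FL$ and $Z:=E/S$. The frame is {\em split} when the pushout of the sequence $\theta_E$ along $E\ott_kR\to Z\ott_kR$ is a split sequence of $B\ott_kR$-modules.

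The frame is {\em reducible} when there are
\begin{enumerate}
\item an index $i$, an element $e\in L_i$ and an $R$-linear map $\ell:L\to R$ which vanishes on $L_j$ for $j\neq i$ and satisfies $\ell(e)=1$,
\item a finite dimensional $B$-module $Q$, $B\ott_kR$-linear maps $\beta_j:M_j\to Q\ott_kR$ and a finite dimensional $k$-subspace $L^0\subset L$ with $\beta_L(S)\subset Q\ott_kL^0$,
\item a $B$-linear map $\gamma:Q\ott_kL^0\to M_i$
\end{enumerate}
such that the map $F\ell:FL\to M_i$ induced by $\ell$ satisfies
\begin{equation}\label{redeq}
F\ell=\gamma\beta_L \quad\textnormal{on } S.
\end{equation}
\end{defn}

\begin{example}
Let $B=k[x,y]/(x,y)^2$ and $M=Rm_0\oplus Rm_1$ with $xm_0=m_1$ and $ym_0=tm_1$. Take $L=Re_1\oplus Re_2$ and let $S\subset M\oplus M$ be generated by $(m_0,m_1)$. This frame is reducible. The map $\ell$ is the second coordinate, $Q=k$ is the simple module, $\beta(m_0)=1$, $\beta(m_1)=0$, $L^0=ke_1$ and $\gamma(e_1)=m_1$. The second coordinate is redundant because $M$ has the nilpotent endomorphism $m_0\mapsto m_1$.
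\end{example}

\begin{prop}\label{dichprop}
Every frame becomes split or reducible after shrinking.
\end{prop}
\begin{proof}
Let $\theta_Z\in\Ext^1_{B\ott R}(E,Z\ott_kR)$ be the class of the pushout in Def.~\ref{splitdef}. Since $E$ is a finitely generated module over the Noetherian ring $B\ott_kR$, this $\Ext$ group commutes with localization of $R$.

Suppose first that $h\theta_Z=0$ for some non-zero $h\in k[t]$. Shrink to $R_h:=R[h^{-1}]$, so that $E$ and $Z$ are replaced by $E_h:=E\ott_RR_h$ and $E_h/S$. The sequence $\theta_{E_h}$ is the pushout of $\theta_E\ott_RR_h$ along $E\ott_kR_h\to E_h\ott_kR_h$. So the class attached to the new frame is the image of $\theta_Z\ott_R R_h=0$ under the map induced by $Z\to E_h/S$. The new frame is split.

Otherwise $\theta_Z$ has non-zero image in $\Ext^1_{B_K}(E\ott_RK,Z\ott_kK)$. Choose a basis of each $L_j$. This writes $E$ as a sum of copies of the $M_j$ and $\theta_E$ as the sum of the corresponding sequences. So there is a basis element $e\in L_i$ for which the map $M_i\to Z$ given by $m\mapsto m\ott e$ takes $\theta_i$ to a non-zero class. By Lem.~\ref{genlem}, it takes $\vartheta_i$ to a non-zero element of $T_i(Z)$. By Eqn.~\eqref{teq} there is a $B$-linear map $\phi:E\to G_i$ such that
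$$\phi(S)=0 \quad\textnormal{and}\quad \inp{\phi_e,\vartheta_i}=\inp{\epsilon_i,\vartheta_i},$$
where $\phi_e$ is the restriction of $\phi$ to the summand $M_i\ott e$.

Apply Lem.~\ref{factorlem} to the restriction of $\phi$ to each summand of $E$. The result is an equation
$$\phi=F\ell-\gamma\beta_L,$$
in which $\ell:L\to K$ is $R$-linear, vanishes on $L_j$ for $j\neq i$ and has $\ell(e)=1$, and $\gamma:Q\ott_kL\to G_i$ is $B$-linear. Since $S$ is finite dimensional, there is a finite dimensional $L^0\subset L$ with $\beta_L(S)\subset Q\ott_kL^0$. Shrink until $\ell$ takes values in $R$ and $\gamma(Q\ott_kL^0)\subset M_i$. Then $\phi(S)=0$ is Eqn.~\eqref{redeq}.
\end{proof}

\subsection{Split frames and vector bundles}\label{splitsec}

For a split frame, we will write $Y(v)$ as the quotient of a locally compact module by the sum of a compact open submodule and a lattice. The model for this is Weil's adelic description of vector bundles and their cohomology.

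Let $P$ be the set of closed points of $\PP^1_k$ consisting of $\infty$ and the zeros of $f$. Let $\Ad$ be the product of the completions of $K$ at the points of $P$, let $\aO\subset\Ad$ be the product of their valuation rings and let $\aO^\circ\subset\aO$ consist of the elements whose component at $\infty$ lies in the maximal ideal. Both $\aO$ and $\aO^\circ$ are compact and open. The ring $R$ embeds diagonally in $\Ad$, and partial fractions show that
$$\Ad=R\oplus\aO^\circ \quad\textnormal{and}\quad R\cap\aO=k.$$
So the $R$-module $C:=\Ad/R$ is compact and the projection $\Ad\to C$ has a continuous $k$-linear section $s:C\to\aO^\circ$. Since $t\aO^\circ\subset\aO$, this section satisfies
\begin{equation}\label{sectioneq}
t\,s(\alpha)-s(t\alpha)\in R\cap\aO=k \quad\textnormal{for all } \alpha\in C.
\end{equation}

\begin{lemma}\label{openlem}
Let $(L,S)$ be a split frame, $E:=FL$ and $\hat E:=E\ott_R\Ad$. Then there is a compact open $B$-submodule $U\subset\hat E$ such that
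$$U+E=\hat E \quad\textnormal{and}\quad U\cap E=S.$$
\end{lemma}
\begin{proof}
The middle term of the pushout in Def.~\ref{splitdef} is $(E\ott_kR)/\delta(S\ott_kR)$. Let $N\subset E\ott_kR$ be the preimage of the image of a splitting. There is an exact sequence of $B\ott_kR$-modules
$$0\to S\ott_kR\xrightarrow{\ \delta\ }N\xrightarrow{\ \mu\ }E\to 0.$$
In particular $N$ is free of finite rank over $R$, so $N\ott_RC$ is compact. Tensoring with $C$ gives an exact sequence
\begin{equation}\label{compacteq}
S\ott_kC\to N\ott_RC\to E\ott_RC=\hat E/E\to 0.
\end{equation}
Let $\chi$ be the composition
$$N\ott_RC\to E\ott_kC\to\hat E,$$
where the first map comes from $N\subset E\ott_kR$ and the second is $m\ott\alpha\mapsto m\ott s(\alpha)$. It is $B$-linear. It is continuous because, for a basis element $\sum_lm_l\ott p_l$ of $N$, it is given by $\alpha\mapsto\sum_lm_l\ott s(p_l\alpha)$. Set
$$U:=S+\chi(N\ott_RC).$$
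This is a compact $B$-submodule of $\hat E$.

The map $\chi$ lifts the surjection in Eqn.~\eqref{compacteq}, so $U+E=\hat E$. For the same reason, an element which $\chi$ takes into $E$ comes from $S\ott_kC$. If $m\in S$ then the image of $m\ott\alpha$ in $\hat E$ is $m\ott(t\,s(\alpha)-s(t\alpha))$, and this lies in $S$ by Eqn.~\eqref{sectioneq}. Therefore $U\cap E=S$. Finally, $U$ is a closed subgroup of countable index in the locally compact group $\hat E$, so it is open by the Baire category theorem.
\end{proof}

\begin{prop}\label{splitprop}
Let $(L,S)$ be a split frame of rank $r$. The number of isomorphism classes of modules $Y(v)$, where $v:L\to V$ is surjective and $\dim V\leq n$, is $O(n^r)$.
\end{prop}
\begin{proof}
Let $J:=\ker v$. Lem.~\ref{openlem} gives $E/S\cong\hat E/U$, so
\begin{equation}\label{adeliceq}
Y(v)\cong E/(S+FJ)\cong\hat E/(U+FJ).
\end{equation}
Choose bases $L_i=R^{r_i}$. The compact group $\Gamma:=\prod_i\GL_{r_i}(\aO)$ acts on $\hat L:=L\ott_R\Ad$, and so it acts continuously on $\hat E=F\hat L$ by $B$-linear automorphisms. Since $U$ is compact and open, its stabilizer $\Gamma_U$ is open and has finite index in $\Gamma$. We have $g(FJ)=F(gJ)$ for $g\in\Gamma$. So Eqn.~\eqref{adeliceq} shows that the isomorphism class of $Y(v)$ depends only on the $\Gamma_U$-orbit of the submodule $J\subset\hat L$. It remains to count the $\Gamma$-orbits which occur.

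Let $\aJ_i$ be the subsheaf of the trivial bundle of rank $r_i$ on $\PP^1_k$ which is given by $J_i$ away from $P$ and which is the whole bundle near $P$. An isomorphism between the sheaves obtained in this way from $J_i$ and $\tilde J_i$ is a matrix in $\GL_{r_i}(K)$ which lies in $\GL_{r_i}(\aO)$ and takes $J_i$ to $\tilde J_i$. So the $\Gamma$-orbit of $J$ is determined by the isomorphism classes of the bundles $\aJ_i$. By the Birkhoff--Grothendieck theorem, which holds over every field \cite{HM}, each $\aJ_i$ is a sum of $r_i$ line bundles. Their degrees are non-positive and add up to $-\dim V_i\geq-n$. So there are at most $[\Gamma:\Gamma_U](n+1)^r$ isomorphism classes of modules $Y(v)$.
\end{proof}

\subsection{Proof of the finiteness theorem}\label{finproofsec}

The lemma below shows that the quotients which come from a reducible frame already come from finitely many frames of smaller rank.

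\begin{lemma}\label{redlem}
Let $(L,S)$ be a reducible frame. There is a finite set $\Sigma\subset L\backslash\{0\}$ and an integer $b$ with the following property. For each $b$-large module $V$ and each map $v:L\to V$, there is a map $\tilde v:L\to V$ which vanishes on an element of $\Sigma$ and satisfies $Y(\tilde v)\cong Y(v)$.
\end{lemma}
\begin{proof}
In the notation of Def.~\ref{splitdef}, set
$$\Sigma:=(L^0\backslash\{0\})\cup\{e\} \quad\textnormal{and}\quad b:=\dim(Q\ott_kL^0).$$
The set $\Sigma$ is finite because $k$ is finite. If $v$ is not injective on $L^0$ then take $\tilde v:=v$. Otherwise choose a $k$-linear map $\kappa:V\to L^0$ with $\kappa v=1$ on $L^0$. Let $\nu\in\End_B(FV)$ be the composition
$$FV\xrightarrow{\ \beta_V\ }Q\ott_kV\xrightarrow{\ 1\ott\kappa\ }Q\ott_kL^0\xrightarrow{\ \gamma\ }M_i\xrightarrow{\ m\mapsto m\ott v(e)\ }FV.$$
By the choice of $b$, the modules $Q\ott_kL^0$ and $FV$ are disjoint. So $\nu$ lies in the radical of $\End_B(FV)$ and $1-\nu$ is an automorphism.

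Define a map of $R^I$-modules by $\tilde v(w):=v(w)-\ell(w)v(e)$. It vanishes on $e$. For $m\in S$, naturality of $\beta$ and Eqn.~\eqref{redeq} give
$$\nu(Fv(m))=\gamma\beta_L(m)\ott v(e)=F\ell(m)\ott v(e).$$
So $(1-\nu)\circ Fv=F\tilde v$ on $S$, and $1-\nu$ induces an isomorphism $Y(v)\cong Y(\tilde v)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{finthm}]
Step \#1 proves the bound for the quotients which come from one frame. Step \#2 shows that finitely many frames account for all of the quotients in the theorem.

{\it Step \#1.} We claim that for each frame $(L,S)$ of rank $r$ there is a $b$ such that the number of isomorphism classes of modules $Y(v)$, where $V$ is $b$-large, $\dim V\leq n$ and $Y(v)$ is disjoint from $FV$, is $O(n^r)$. Notice that such a map $v$ is surjective. Indeed $V$ is semisimple, and if $V^\perp$ is a complement to $v(L)$ then $FV^\perp$ is a summand of both $FV$ and $Y(v)$.

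The claim is proven for all tubular families at once by induction on $r$. If $r=0$ then $V=0$. If $r>0$ then, by Prop.~\ref{dichprop}, we may assume that the frame is split or reducible. The split case is Prop.~\ref{splitprop}. In the reducible case Lem.~\ref{redlem} allows us to assume that $v$ vanishes on some $w\in\Sigma$, because passing from $v$ to $\tilde v$ changes neither $V$ nor the isomorphism class of $Y(v)$. Shrink until each component of $L/R^Iw$ is free for every $w\in\Sigma$. Then $L/R^Iw$ and the image of $S$ form a frame of rank less than $r$. The map $v$ factors through this frame and gives the same module $Y(v)$. Since $\Sigma$ is finite, the claim follows from the inductive hypothesis.

{\it Step \#2.} There are finitely many isomorphism classes of $B$-modules $S_0$ with $\dim S_0\leq c$. Fix one of them and a presentation $B^{n_1}\to B^{n_0}\to S_0\to 0$. Then $\Hom_B(S_0,M_i)$ is the kernel of an $R$-linear map $M_i^{n_0}\to M_i^{n_1}$. Shrink until the cokernel of this map is free for each $i$, so that the kernel is free and commutes with every tensor product over $R$. If $L_i$ is the $R$-linear dual of the kernel then
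$$\Hom_B(S_0,FV)\cong\Hom_{R^I}(L,V)$$
naturally in $V$. Let $\iota:S_0\to FL$ correspond to the identity of $L$. Every map $S_0\to FV$ has the form $Fv\circ\iota$. So the quotient of $FV$ by any submodule isomorphic to $S_0$ is a module $Y(v)$ for the frame $(L,\iota(S_0))$. Applying Step \#1 to these finitely many frames proves the theorem.
\end{proof}

\section{The Hall algebras of finite dimensional algebras}\label{mainsec}

We now return to the algebra $A$ and consider the three representation types in turn. Section \ref{wildsec} counts modules over wild algebras. Section \ref{tamealgsec} descends the families of Thm.~\ref{drozdthm} to a finite field and applies Thm.~\ref{finthm}. Section \ref{finitesec} recalls what happens in finite type. These are combined in \S\ref{mainproofsec} to prove Thm.~\ref{mainthm}.

\subsection{Wild algebras}\label{wildsec}

\begin{prop}\label{wildprop}
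If $A\ott_k\bk$ satisfies (W) then $\dim H_n$ is not bounded by any exponential function of $n$.
\end{prop}
\begin{proof}
Let $d$ be the rank of the bimodule in (W). It is given by finitely many matrices, so it is defined over an extension $k'/k$ of some finite degree $a$. Pairs of $m\times m$ matrices over $k'$ form at least $q^{am^2}$ conjugacy classes. By Lem.~\ref{ndlem}, whose proof applies equally to modules over the free algebra, these classes remain distinct over $\bk$. So there are at least $q^{am^2}$ isomorphism classes of $A'$-modules $W$ of dimension $dm$ over $k'$.

By Eqn.~\eqref{reseq}, $W$ is a direct summand of $(W|_A)'$. This module has dimension $adm$ over $k'$, so it has at most $2^{adm}$ direct summands up to isomorphism. Therefore $\dim H_{adm}\geq q^{am^2}2^{-adm}$.
\end{proof}

\subsection{Tame algebras}\label{tamealgsec}

\begin{prop}\label{tameprop}
Suppose that $A\ott_k\bk$ satisfies (T). Then there are integers $a,d\geq 1$ and, for all large $m$, sets $\aX_m$ of isomorphism classes of indecomposable $A$-modules such that
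\begin{enumerate}
\item each module in $\aX_m$ has one of the dimensions $dm,2dm,\ldots,adm$,
\item $\lvert\aX_m\rvert\geq q^{am}/(2am)$,
\item for each $c$, the number $\lvert\partial_c\aX_m\rvert$ is bounded by a polynomial in $m$.
\end{enumerate}
\end{prop}
\begin{proof}
Step \#1 constructs a tubular family over a finite extension of $k$. Step \#2 defines $\aX_m$ and checks (1) and (2). Step \#3 checks (3).

{\it Step \#1.} Let $M$ be the bimodule in (T) and let $d$ be its rank. Both $M$ and $f$ are defined over an extension $k'/k$ of some finite degree $a$. After replacing $f$ by the product of its conjugates, $f\in k[t]$. From now on $M$ is regarded as a module over $A'\ott_{k'}R$, where $R=k'[t,f^{-1}]$. Its twists $M^\sigma$ for $\sigma\in\Gal(k'/k)$ also satisfy (T), because twisting by an automorphism of $\bk$ over $k$ is a self-equivalence of the category of $A\ott_k\bk$-modules. We call the modules $M^\sigma_\lambda[1]$ the {\em members} of $M^\sigma$.

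By Chevalley's theorem, the set of $\lambda$ for which $M^\sigma_\lambda[1]$ is isomorphic to a member of $M^\rho$ is constructible. So it is finite or cofinite. The members of any one twist are pairwise non-isomorphic, and it follows that having infinitely many members in common is an equivalence relation on the twists. Let $(M_i)_{i\in I}$ contain one twist from each class, with $M$ among them. Shrink until distinct $M_i$ have no members in common. Then $(M_i)_{i\in I}$ is a tubular family for the $k'$-algebra $A'$, and all but finitely many members of each $M^\sigma$ are isomorphic to some $M_x$.

{\it Step \#2.} Let $m$ be large. For each monic irreducible polynomial $p\in k'[t]$ of degree $m$, set $W_p:=M/pM$. These are pairwise non-isomorphic indecomposable $A'$-modules of dimension $dm$ over $k'$, and there are at least $q^{am}/(2m)$ of them.

Over $\bk$, the twist $W_p^\sigma$ becomes a sum of $m$ members of $M^\sigma$, whose parameters have degree $m$ over $k'$ and which are permuted transitively by $\Gal(\bk/k')$. Since $m$ is large, each of them is isomorphic to a module $M_x$. By (T1) the points $x$ form a Galois orbit of size $m$. So Lem.~\ref{ndlem} shows that $W_p^\sigma$ is the image under $F$ of a simple $R^I$-module of dimension $m$ over $k'$.

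By Eqn.~\eqref{reseq}, there is an indecomposable summand $X_p$ of $W_p|_A$ such that $W_p$ is a summand of $X_p'$. The module $X'_p$ is a sum of at most $a$ twists of $W_p$. So
\begin{equation}\label{xpeq}
X_p'\cong FV_p,
\end{equation}
where $V_p$ is a sum of at most $a$ simple modules of dimension $m$. Let $\aX_m$ be the set of isomorphism classes of the $X_p$. This gives (1). It gives (2) because $X_p$ determines $p$ up to at most $a$ choices.

{\it Step \#3.} Fix $c$, take $b$ and $r$ from Thm.~\ref{finthm} and suppose that $m>b$. Let $S\subset X_p$ be a submodule with $0<\dim S\leq c$ and set $Y:=X_p/S$. Since $\dim Y<\dim X_p$, the module $X_p$ is not a summand of $Y$. By Lem.~\ref{ndlem}, $Y'=X_p'/S'$ is disjoint from $X'_p$. Eqn.~\eqref{xpeq} now shows that $Y'$ is one of the quotients counted by Thm.~\ref{finthm} with $n=am$. So there are $O(m^r)$ possibilities for $Y'$, and $Y'$ determines $Y$ by Lem.~\ref{ndlem}. The number of possibilities for $S$ is bounded independently of $m$. Therefore $\lvert\partial_c\aX_m\rvert=O(m^r)$.
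\end{proof}

\subsection{Algebras of finite type}\label{finitesec}

The next proposition is essentially known, see \cite{GP,BG}. We include a short proof, which uses a filtration of the kind studied by Fang and Gorsky \cite{FG}.

\begin{prop}\label{finiteprop}
If $A$ has finite representation type then $H(A)$ is a finitely presented domain which is left and right Noetherian.
\end{prop}
\begin{proof}
Let $X_1,\ldots,X_m$ be the indecomposable modules. Define the {\em weight} of a module by $w(X):=\sum_i\dim\Hom(X_i,X)$. It is additive on direct sums and positive on non-zero modules. If $0\to S\to X\to Y\to 0$ does not split then $\Hom(X_i,X)\to\Hom(X_i,Y)$ fails to be onto for some $i$, so $w(X)<w(Y)+w(S)$. Therefore the weight defines an increasing filtration of $H$, and in the associated graded algebra
$$u_Yu_S=g^{Y\oplus S}_{Y,S}\,u_{Y\oplus S} \quad\textnormal{with}\quad g^{Y\oplus S}_{Y,S}>0.$$
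In this algebra the $u_{X_i}$ commute up to non-zero scalars and their ordered monomials form a basis. So it is a skew polynomial ring in $m$ variables. It is a Noetherian domain, and hence so is $H$.

The ordered monomials also form a basis of $H$. For $i<j$, the product $u_{X_j}u_{X_i}$ is a multiple of $u_{X_i}u_{X_j}$ plus a combination of ordered monomials of lower weight. By induction on the weight and on the number of inversions, these finitely many relations reduce every word to a combination of ordered monomials. So they present $H$.
\end{proof}

\subsection{Proof of the main theorem}\label{mainproofsec}

\begin{thm}\label{growththm}
Suppose that $A$ has infinite representation type. Then there is a real number $\rho>1$ such that, for every $c$,
$$\dim(H/\fI_c)_n\geq\rho^n \quad\textnormal{for infinitely many } n.$$
\end{thm}
\begin{proof}
By \S\ref{fieldsec} the algebra $A\ott_k\bk$ has infinite type, so Thm.~\ref{drozdthm} applies.

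In case (W), take $\rho=2$. The definition of $\fI_c$ gives
$$\dim H_n\leq\dim(H/\fI_c)_n+\sum_{j=1}^c\dim H_{n-j}\dim H_j.$$
If $\dim(H/\fI_c)_n<2^n$ for all large $n$ then this recursion bounds $\dim H_n$ by an exponential function, contrary to Prop.~\ref{wildprop}.

In case (T), take $\rho=q^{1/(2d)}$. By Prop.~\ref{tameprop}, for each large $m$ there is an $n$ with $dm\leq n\leq adm$ such that at least $q^{am}/(2a^2m)$ of the modules in $\aX_m$ have dimension $n$. Applying Lem.~\ref{countlem} to these modules gives
$$\dim(H/\fI_c)_n\geq\frac{q^{am}}{2a^2m}-\lvert\partial_c\aX_m\rvert\geq q^{am/2}\geq\rho^n$$
when $m$ is large enough.
\end{proof}

\begin{thm}\label{mainthm}
For a finite dimensional algebra $A$ over a finite field, the following are equivalent.
\begin{enumerate}
\item $A$ has finite representation type.
\item $H(A)$ is finitely generated.
\item $H(A)$ is finitely presented.
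\item $H(A)$ is left Noetherian.
\item $H(A)$ is right Noetherian.
\item $\Cusp(A)$ is finite dimensional.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (2) and (6) are equivalent by \S\ref{hallsec}, and (3) implies (2). By Prop.~\ref{finiteprop}, (1) implies (3), (4) and (5).

The left ideals $\fI_c$ form an increasing chain whose union is $H_+$. If either (2) or (4) holds then $\fI_c=H_+$ for some $c$, so Thm.~\ref{growththm} gives (1). Finally, (5) is condition (4) for $A^{op}$, and $A^{op}$ has finite type exactly when $A$ does.
\end{proof}

\begin{cor}
If $A$ has infinite representation type then it has non-zero cuspidal functions in infinitely many degrees. In particular, $H(A)$ is not generated by the simple modules.
\end{cor}

\begin{rmk}
The proof of Thm.~\ref{growththm} uses the vanishing of Hall numbers and never their values. So that theorem also holds when $\QQ$ is replaced by any field and when the product is twisted by a bicharacter of the Grothendieck group, such as the one defined by the Euler form.
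\end{rmk}

\section*{Glossary of notation}
\noindent
\begin{multicols}{2}
\begin{list}{}{\renewcommand{\makelabel}[1]{#1\hfil}}
\item[$\Ad$, $\aO$, $C$] \S\ref{splitsec}
\item[$A'$, $X'$] \S\ref{fieldsec}
\item[$\beta_j$, $\beta_V$] \S\ref{gensec}
\item[$b$-large] Def. \ref{largedef}
\item[$\Cusp(A)$] Def. \ref{cuspdef}
\item[$\partial_c\aX$] Def. \ref{idealdef}
\item[disjoint] \S\ref{recsec}
\item[$\epsilon_i$, $G_i$] \S\ref{gensec}
\item[$F$] \eqref{functoreq}
\item[frame] Def. \ref{framedef}
\item[$H(A)$] \S\ref{hallsec}
\item[$\fI_c$] Def. \ref{idealdef}
\item[$K$] $k(t)$
\item[{$M_x[l]$}] \S\ref{finsec}
\item[$R$] $k[t,f^{-1}]$
\item[reducible] Def. \ref{splitdef}
\item[shrink] \S\ref{finsec}
\item[split] Def. \ref{splitdef}
\item[$T_i(Z)$] \eqref{teq}
\item[$\theta_E$] \eqref{thetaeq}
\item[$\vartheta_i$] Lem. \ref{genlem}
\item[tubular family] Def. \ref{tubedef}
\item[$Y(v)$] Def. \ref{framedef}
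\end{list}
\end{multicols}

\end{document}
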